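\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Qa}{\overline{\mathbb{Q}}}
\newcommand{\ACFO}{\mathrm{ACFO}}
\newcommand{\GMO}{\mathrm{GMO}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\meno}{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\begin{document}
\sloppy

\title[Tame structures via arithmetic characters]{Tame structures via arithmetic characters\\ of algebraically closed fields}
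\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran proved that algebraically closed fields with a multiplicative circular order have a model companion $\ACFO$, and that every such order on $\Fp$ gives a model. We extend the second result to other algebraically closed fields, in every characteristic. For a class of orders which we call arithmetic, and which on $\Fp$ consists of all orders, we determine exactly which ones give models. On any countable algebraically closed field, we show that all but countably many norm twists of an arbitrary archimedean order give models. We also obtain an explicit decidable model of $\ACFO$ on the field of algebraic numbers.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In this paper, $F$ is an algebraically closed field of any characteristic, and $\Fp$ is an algebraic closure of the field with $p$ elements. The question we address is this one:
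\begin{center}
{\it Which circular orders of arithmetic origin make $F$ existentially closed?}
\end{center}
For $F=\Fp$, Tran \cite{Tran} showed that all of them do. Every other $F$ carries nontrivial absolute values, and these give rise to orders which do not (Remark~\ref{rem:sharp}). We will see that, within a wide class of orders, absolute values are the only obstruction.

\meno A \textbf{multiplicative circular order} on $F$ is a circular order on the set $F^\times$ which is preserved by multiplication. Let $\ACFO^-$ be the theory of the resulting structures $(F,\triangleleft)$. The two main theorems of \cite{Tran} say that $\ACFO^-$ has a model companion $\ACFO$, and that $(\Fp,\triangleleft)\models\ACFO$ for every $\triangleleft$. A \textbf{character} is a homomorphism $\chi$ from $F^\times$ to the unit circle $\bbT$. If $\chi$ is injective, the clockwise order on $\bbT$ pulls back to a multiplicative circular order $\triangleleft_\chi$, and we call such orders \textbf{archimedean}. All multiplicative circular orders on $\Fp$ are archimedean.

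\meno Our criterion involves three kinds of subsets of $F^\times$.
\begin{enumerate}
\item A \textbf{ball} is a set $\{a\in F^\times : |a-1|_{v_j}<\varepsilon \text{ for } 1\le j\le r\}$, where $r\ge0$, $\varepsilon>0$, and $v_1,\dots,v_r$ are nontrivial absolute values on $F$.
\item Suppose $F$ is algebraic over a finite or global subfield $k$. Let $R$ be a finitely generated ring with fraction field $k$, let $\overline R$ be its integral closure in $F$, and let $I\subseteq R$ be an ideal of finite index. Let $T$ be a finite, possibly empty, set of places of $k$ such that $R$ is dense in $\prod_{u\in T}k_u$. For $\varepsilon>0$, we call
$$\{a\in \overline R^{\times} : a\equiv1 \bmod I\overline R,\ \ |a-1|_v<\varepsilon\text{ for all } v\text{ over }T\}$$
a \textbf{ray set}. An example is the group of algebraic units congruent to $1$ modulo a given positive integer.
\item Suppose $F$ is algebraic over a Hilbertian subfield $k$; such a $k$ exists unless $F=\Fp$. The group of $a\in F^\times$ for which $N_{k(a)/k}(a)$ is a root of unity is a \textbf{norm kernel}.
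\end{enumerate}
An archimedean order $\triangleleft$ is \textbf{arithmetic} if the intersection of some ball with some ray set or norm kernel is not $\triangleleft$-dense in $F^\times$. For instance, the order $\triangleleft_\chi$ on $\Qa$ is arithmetic if, on algebraic units, $\chi$ is the product of a congruence character and finitely many characters each continuous for some absolute value. No condition is imposed there on the values of $\chi$ at nonunits. Sections~\ref{sec:local}--\ref{sec:norm} prove the main result:

\begin{thm}\label{thm:main}
Suppose $\triangleleft$ is an arithmetic multiplicative circular order on $F$. Then $(F,\triangleleft)\models\ACFO$ if and only if every ball is $\triangleleft$-dense in $F^\times$.
\end{thm}

\noindent In $\Fp$, the set $\{1\}$ is a ray set and $\Fp^\times$ is the only ball. So Tran's theorem is precisely the case $F=\Fp$ of Theorem~\ref{thm:main}. We quote that case and prove all the others. The role of character sums is taken by Rumely's local-global principle, in the form due to Moret-Bailly, and by Hilbert's irreducibility theorem.

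\meno Section~\ref{sec:models} gives a second extension of Tran's theorem, in which the order need not be arithmetic. Choose a finite or Hilbertian subfield $k$ over which $F$ is algebraic, and an absolute value $|\cdot|$ on $k$ which is nontrivial if $k$ is infinite. Such a choice is always possible. Set
$$\|a\|=|N_{k(a)/k}(a)|^{1/[k(a):k]}\qquad\text{for }a\in F^\times .$$

\begin{thm}\label{thm:twist}
Suppose $F$ is countable and $\chi$ is any injective character. For all but countably many $t\in\rr$, the character $\chi^{(t)}=\chi\cdot\|\cdot\|^{\ii t}$ is injective and $(F,\triangleleft_{\chi^{(t)}})\models\ACFO$.
\end{thm}

\noindent On $\Fp$ all the twists $\chi^{(t)}$ equal $\chi$, so this again specializes to Tran's theorem.

\meno Now take $F=\Qa\subseteq\cc$ and $k=\qq$ with the usual absolute value. For each prime $p$, choose any extension $|\cdot|_p$ of the $p$-adic absolute value to $\Qa$. Set
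$$\chi_0(a)=\frac{a}{|a|}\,|a|^{\ii},\qquad \chi_1(a)=\chi_0(a)\,\|a\|^{\ii},\qquad \chi_2(a)=\chi_0(a)\prod_p|a|_p^{-\ii}.$$

\begin{thm}\label{thm:explicit}
The characters $\chi_0,\chi_1,\chi_2$ are injective. The structures $(\Qa,\triangleleft_{\chi_1})$ and $(\Qa,\triangleleft_{\chi_2})$ are models of $\ACFO$, and $(\Qa,\triangleleft_{\chi_0})$ is not. The elementary diagram of $(\Qa,\triangleleft_{\chi_1})$ is decidable.
\end{thm}

\noindent Later work has developed \cite{Tran} in two directions. Kruckman, Tran, and Walsberg \cite{KTW} placed the existence of $\ACFO$ in the general setting of interpolative fusions. Hrushovski \cite{Hrushovski} determined the characteristic zero limit theory of finite fields with an additive character, in continuous logic. The concrete models of $\ACFO$ in these papers all come from the fields $\Fp$. We know of no earlier explicit model in characteristic zero, and of no earlier criterion like Theorem~\ref{thm:main}.

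\meno Several ideas below are borrowed. The local-global principle is due to Cantor and Roquette \cite{CR}, Rumely \cite{Rumely}, and Moret-Bailly \cite{MB}, and van den Dries \cite{vdD} used it for the model theory of the ring of algebraic integers. The obstruction in Proposition~\ref{prop:local} reflects the fact that the image of a curve under a valuation is one-dimensional \cite{BG}. The averaging in Proposition~\ref{prop:glasner} follows the second moment approach of Alon and Peres \cite{AP} to a theorem of Glasner \cite{Glasner}.

\subsection*{Notations and conventions}
We let $m\ge1$ and write $x=(x_1,\dots,x_m)$ for the coordinates on $(F^\times)^m$. Maps are applied to tuples coordinatewise. For $l\in\zz^m$, we set $a^l=\prod_i a_i^{l_i}$ when $a$ is an $m$-tuple, and $c^l=(c^{l_1},\dots,c^{l_m})$ when $c$ is a single element. Absolute values are real-valued, and $\ii=\sqrt{-1}$. For a global field $k$, we fix one absolute value at each place $u$ and write $k_u$ for the completion; an absolute value on an extension is \textbf{over} $u$ if it extends the fixed one. As $F^\times$ is divisible, every nontrivial character has dense image. The numbering of statements from \cite{Tran} is that of its revised version.

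\section{Generic characters and local characters}\label{sec:local}

\noindent This section has two purposes:
\begin{enumerate}
\item to express the axioms of $\ACFO$ in terms of characters;
\item to identify the obstruction which comes from absolute values.
\end{enumerate}

\subsection{Generic characters}
A \textbf{curve} is an irreducible, locally closed, one-dimensional subvariety $C\subseteq(F^\times)^m$. It is \textbf{large} if no monomial $x^l$ with $l\ne0$ is constant on $C$. A character $\chi$ is \textbf{generic} if $\chi(C)$ is dense in $\bbT^m$ for every $m$ and every large curve $C\subseteq(F^\times)^m$.

\meno Here is what we use from \cite{Tran} besides the existence of $\ACFO$. The theory $\GMO$ is a recursively axiomatized theory of circularly ordered groups defined there, and (ii) is all we need to know about its models.

\begin{fact}\label{fact:tran}
\leavevmode
\begin{enumerate}
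\item[(i)] $(F,\triangleleft)\models\ACFO$ if and only if $(F^\times,\triangleleft)\models\GMO$ and every large curve is dense in $(F^\times)^m$ for the order topology \cite[Proposition 3.12, Corollary 4.5]{Tran}.
\item[(ii)] Let $\chi$ be injective and $H=\{\alpha\in\rr: e^{2\pi\ii\alpha}\in\chi(F^\times)\}$. If $nH$ is dense in $\rr$ for all $n\ge1$, then $(F^\times,\triangleleft_\chi)\models\GMO$ \cite[Lemmas 2.3 and 2.19]{Tran}.
\item[(iii)] A curve $C$ is large if and only if the product set $C\cdots C$ with $2m$ factors is $(F^\times)^m$ \cite[Lemmas 3.14 and 3.17]{Tran}.
\item[(iv)] Every multiplicative circular order on $\Fp$ is archimedean and gives a model of $\ACFO$ \cite[Corollary 2.23, Theorem 1.2]{Tran}.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:translate}
If $\chi$ is injective, then $(F,\triangleleft_\chi)\models\ACFO$ if and only if $\chi$ is generic.
\end{lem}
\begin{proof}
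The group $H$ contains $\zz[1/\ell]$ for any prime $\ell$ other than the characteristic, so Fact~\ref{fact:tran}(ii) applies. As $\chi(F^\times)$ is dense in $\bbT$, a subset of $(F^\times)^m$ is dense for the order topology exactly when its image is dense in $\bbT^m$. Now use Fact~\ref{fact:tran}(i).
\end{proof}

\begin{lem}\label{lem:power}
For $e\ge1$, the character $\chi$ is generic if and only if $\chi^e$ is generic.
\end{lem}
\begin{proof}
The forward implication holds because the $e$th power map on $\bbT^m$ is continuous and surjective. Conversely, let $C$ be a large curve. The $e$th power map on $(F^\times)^m$ is finite and surjective, so it maps some curve $C'$ dominantly to $C$. Then $C'$ is large and $\chi^e(C')\subseteq\chi(C)$.
\end{proof}

\noindent In checking genericity we may delete finitely many points from $C$, and so assume that $C$ is smooth. For a smooth curve $C$, we write $X$ for its smooth projective completion and $Z$ for the finite nonempty set $X\setminus C$. For $Q\in Z$, set
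$$\bn_Q=(\ord_Qx_1,\dots,\ord_Qx_m)\in\zz^m.$$

\begin{lem}\label{lem:span}
If $C$ is smooth and large, then there are $Q_1,\dots,Q_m\in Z$ such that the $\bn_{Q_j}$ form a basis of $\qq^m$. The homomorphism $\bbT^m\to\bbT^m$, $\theta\mapsto\prod_j\theta_j^{\bn_{Q_j}}$, is then surjective.
\end{lem}
\begin{proof}
If $l\in\zz^m$ is orthogonal to every $\bn_Q$, then $x^l$ has no zeros or poles on $X$. So $x^l$ is constant and $l=0$. A nonsingular integer matrix induces a surjection of $\bbT^m$.
\end{proof}

\subsection{Local characters}
For fixed $v_1,\dots,v_r$, the associated balls form a neighborhood basis at $1$ for a group topology on $F^\times$. A character is \textbf{local} if it is continuous for one of these topologies. The local characters form a group. The next lemma turns a failure of density into continuity; the topology in it need not be Hausdorff.

\begin{lem}\label{lem:cont}
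Let $\tau$ be a group topology on $F^\times$. Some $\tau$-neighborhood of $1$ has nondense image under $\chi$ if and only if $\chi^e$ is $\tau$-continuous for some $e\ge1$.
\end{lem}
\begin{proof}
The backward implication is clear. For the other, let $G=\bigcap_U\overline{\chi(U)}$, where $U$ ranges over the neighborhoods of $1$. Each $U$ contains $U'U'^{-1}$ for some neighborhood $U'$, so $G$ is a closed subgroup of $\bbT$. It is proper, and hence of finite order $e$. By compactness, every open set containing $G$ contains some $\chi(U)$. So $\chi^e$ is continuous at $1$.
\end{proof}

\begin{prop}\label{prop:local}
A local character is not generic. Consequently, if $\chi$ is generic, then $\chi(B)$ is dense in $\bbT$ for every ball $B$.
\end{prop}
\begin{proof}
Let $\chi$ be local, and choose a ball $B$, given by $v_1,\dots,v_r$ and $\varepsilon$, on which $\chi$ has positive real part. If $r=0$ then $\chi$ is trivial, so assume $r\ge1$. Set $f(y)=1+y/(1+y^2)$. There is $M>1$ such that, for each $j$,
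$$|f(y)-1|_{v_j}<\varepsilon\quad\text{whenever}\quad |y|_{v_j}\notin[M^{-1},M].$$
By weak approximation, choose $c\in F$ with $|c|_{v_j}>M^2$ for all $j$. Let $C\subseteq(F^\times)^{r+1}$ be the curve of the points
$$\big(f(y),f(cy),\dots,f(c^ry)\big),$$
where $y$ ranges over the elements of $F^\times$ at which all entries are defined and nonzero. The zeros and poles of $f$ are roots of unity, and $c$ is not. So the functions $f(c^iy)$ have nonzero divisors with disjoint supports, and $C$ is large.

For given $y$ and $j$, at most one $i$ has $|c^iy|_{v_j}\in[M^{-1},M]$. Hence one of the $r+1$ coordinates of each point of $C$ lies in $B$. Thus $\chi(C)$ misses a neighborhood of $(-1,\dots,-1)$. The second statement follows from the first and Lemmas~\ref{lem:power} and~\ref{lem:cont}.
\end{proof}

\section{Ray sets and the local-global principle}\label{sec:ray}

\noindent We treat ray sets in two steps:
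\begin{enumerate}
\item extending a suitably continuous character to a group of ideles of $F$, in which global points of a curve approximate arbitrary families of local points;
\item showing that such a character is local if it is supported at finitely many places, and generic otherwise.
\end{enumerate}
In this section $F$ is algebraic over a global subfield $k$, and $k'$ ranges over the finite extensions of $k$ in $F$.

\subsection{Approximation on curves}
Fix a place $w$ of $k$. Let $Y$ be the set of absolute values on $F$ lying over places of $k$ other than $w$. We let $S$ range over the finite sets of places of $k$ which contain $w$ and all archimedean places, and we take $0<\varepsilon<1$.

\meno A function $g$ on $Y$ is a \textbf{step function} if, for some $k'$ and $S$, the value $g(v)$ depends only on the restriction of $v$ to $k'$, and $g$ is constant on the set of $v$ not over $S$. Such a function has finitely many values. Let $J$ be the group of $F^\times$-valued step functions. Let $J(S,\varepsilon)$ be the set of $g\in J$ such that
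$$|g(v)-1|_v<\varepsilon\ \text{ for }v\in Y\text{ over }S,\qquad |g(v)|_v=1\ \text{ for all other }v\in Y.$$
These sets shrink as $S$ grows, and they form a neighborhood basis at $1$ for a group topology on $J$. We identify $F^\times$ with the constant functions and write $\tau_{k,w}$ for the induced topology on $F^\times$. If $w'$ is a place of $k'$ over $w$, then $\tau_{k',w'}$ refines $\tau_{k,w}$.

\begin{lem}\label{lem:ray}
The intersection of a ball with a ray set attached to $k$ is a neighborhood of $1$ in some topology $\tau_{k',w'}$.
\end{lem}
\begin{proof}
Let the ray set be given by $R$, $I$, and $T$. Let $S_\infty$ be the finite nonempty set of places of $k$ at which $R$ is unbounded. As $\overline R$ is the intersection of the valuation rings of $F$ containing $R$, it consists of the $a$ with $|a|_v\le1$ for all $v$ not over $S_\infty$. By the product formula, no nonzero $a\in R$ has $|a|_u<1$ for all $u\in S_\infty$. Since $R$ is dense in $\prod_{u\in T}k_u$, there is therefore a place $w\in S_\infty\setminus T$.

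Choose a nonzero $c\in I$, and choose $S\supseteq S_\infty\cup T$ such that $c$ is a unit outside $S$. If $\varepsilon$ is small and $a\in F^\times\cap J(S,\varepsilon)$, then $|a|_v=1$ and $|(a-1)/c|_v\le1$ for all $v$ not over $S_\infty$, and the conditions over $T$ hold. So the ray set is a $\tau_{k,w}$-neighborhood of $1$.

Let the ball be given by $v_1,\dots,v_r$. Choose $k'$ with more than $r$ places over $w$, and among them a place $w'$ induced by none of the $v_j$. Both sets are then $\tau_{k',w'}$-neighborhoods of $1$.
\end{proof}

\noindent The following is \cite[Th\'eor\`eme 1.3]{MB}, applied to the Zariski closure of $V$ in $\mathbb G_{\mathrm m}^m$ over the ring of $S_0$-integers. The condition $\Sigma\ne S_0$ says that the Skolem datum is incomplete.

\begin{fact}\label{fact:MB}
Let $K$ be a global field, $S_0$ a finite set of places of $K$ containing the archimedean ones, and $\Sigma$ a proper subset of $S_0$. Let $V$ be a smooth, geometrically irreducible, closed subvariety of $\mathbb G_{\mathrm m}^m$ over $K$. Suppose that for each $u\notin S_0$ there is a point of $V(K_u)$ whose coordinates are units. For $u\in\Sigma$, let $\Omega_u\subseteq V(K_u)$ be nonempty and open. Then there are a finite extension $L$ of $K$ and $P\in V(L)$ such that:
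\begin{enumerate}
\item[(i)] the coordinates of $P$ are units at all places not over $S_0$;
\item[(ii)] each $u\in\Sigma$ splits completely in $L$, and every $K$-embedding $L\to K_u$ sends $P$ into $\Omega_u$.
\end{enumerate}
\end{fact}

\noindent For a curve $C$, let $C(J)\subseteq J^m$ be the set of $C$-valued step functions.

\begin{prop}\label{prop:approx}
Every smooth curve $C$ is dense in $C(J)$. In particular, $F^\times$ is dense in $J$.
\end{prop}
\begin{proof}
Let $g\in C(J)$, $S$, and $\varepsilon$ be given. Choose a polynomial $h(x)$ which vanishes at the finitely many points of the Zariski closure of $C$ in $(F^\times)^m$ that are not in $C$, and at no value of $g$. Deleting the zeros of $h$ and adding $h$ as a coordinate, we may assume that $C$ is closed in $(F^\times)^m$.

Choose $k'$ over which $C$ and the values of $g$ are defined, and such that $g(v)$ depends only on the place $u$ of $k'$ below $v$; write $g(u)$ for this value. Enlarge $S$ so that the coordinates of all values of $g$ are units outside $S$. Apply Fact~\ref{fact:MB} with $K=k'$, with $S_0$ and $\Sigma$ the sets of places over $S$ and over $S\setminus\{w\}$, and with
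$$\Omega_u=\{P\in C(k'_u): |x_i(P)/x_i(g(u))-1|_u<\varepsilon\text{ for all }i\}.$$
We get $L\subseteq F$ and $P\in C(L)$. If $v\in Y$ is over $u\in\Sigma$, then its restriction to $L$ is induced by an embedding $L\to k'_u$. Hence $P/g\in J(S,\varepsilon)^m$.
\end{proof}

\subsection{Local components}
Let $\chi$ be a $\tau_{k,w}$-continuous character. By Proposition~\ref{prop:approx}, it extends uniquely to a continuous homomorphism $J\to\bbT$, which we also denote by $\chi$.

\meno A \textbf{$k'$-cell} is the set of all $v\in Y$ over a single place of $k'$ which is not over $w$. A \textbf{cell} is a $k'$-cell for some $k'$. For a cell $A$ and $g\in J$, let $\chi_A(g)$ be the value of $\chi$ at the function equal to $g$ on $A$ and to $1$ elsewhere. We call $A$ \textbf{active} if $\chi_A$ is nontrivial on $F^\times$. If $k''\supseteq k'$ is a finite extension, then a $k'$-cell $A$ is a finite disjoint union of $k''$-cells, and $\chi_A$ is the product of the corresponding homomorphisms. So an active $k'$-cell contains an active $k''$-cell.

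\begin{lem}\label{lem:finite}
If the size of a family of pairwise disjoint active cells is bounded, then $\chi$ is local.
\end{lem}
\begin{proof}
Let $A_1,\dots,A_r$ be such a family with $r\ge0$ maximal. Choose a finite extension $k_0$ of $k$ such that each $A_j$ is a union of $k_0$-cells. For $k'\supseteq k_0$, maximality implies that each $A_j$ contains exactly one active $k'$-cell $A_j(k')$, and that there are no other active $k'$-cells. These cells decrease as $k'$ increases. So the corresponding absolute values on the fields $k'$ are the restrictions of a single $v_j\in Y$.

Given $\delta>0$, choose $S$ and $\varepsilon$ such that $|\chi-1|<\delta$ on $J(S,\varepsilon)$ and every $v_j$ is over $S$. Suppose $a\in F^\times$ satisfies $|a-1|_{v_j}<\varepsilon$ for all $j$. Set $k'=k_0(a)$, and choose $S'\supseteq S$ such that $a$ is a unit outside $S'$. Let $g$ be equal to $a$ on the cells $A_j(k')$ and at all $v$ not over $S'$, and equal to $1$ elsewhere. Then $g\in J(S,\varepsilon)$. The function $a/g$ equals $a$ on finitely many inactive $k'$-cells and $1$ elsewhere, so $\chi(a)=\chi(g)$. Hence $|\chi(a)-1|<\delta$, and $\chi$ is continuous for $v_1,\dots,v_r$.
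\end{proof}

\noindent At an active cell, approaching a point at infinity of a curve sweeps out a full circle of values:

\begin{lem}\label{lem:circle}
Let $C$ be a smooth curve, $Q\in Z$, and $z$ a uniformizer at $Q$. Suppose $C$, $X$, $Q$, and $z$ are defined over $k'$, and $A$ is an active $k'$-cell. Then the closure of $\chi_A(C(J))$ in $\bbT^m$ contains a coset of $\{\theta^{\bn_Q}:\theta\in\bbT\}$.
\end{lem}
\begin{proof}
Write $x_i=c_iz^{\ord_Qx_i}f_i$ with $c_i\in k'^\times$ and $f_i(Q)=1$. Given $\delta>0$, choose $S$ and $\varepsilon$ such that $|\chi-1|<\delta$ on $J(S,\varepsilon)$ and $A$ lies over $S$.

We claim that there is $\rho\in(0,1)$ such that, for $v\in A$ and $a\in F^\times$ with $|a|_v<\rho$, some $P\in C$ satisfies
\begin{equation}\label{eq:near}
z(P)=a\quad\text{and}\quad |f_i(P)-1|_v<\varepsilon\text{ for all }i.
\end{equation}
For a single $v$, the inverse function theorem at $Q$ gives such a point over the completion of $F$ at $v$. It is an $F$-point because the fiber $z^{-1}(a)$ is finite. The same $\rho$ works for all $v\in A$, since $\mathrm{Aut}(F/k')$ acts transitively on $A$ and fixes the data.

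Let $D=\{a\in F^\times:|a|_v<\rho\text{ for all }v\in A\}$. For $a\in D$, enumerate $z^{-1}(a)$, and for $v\in A$ let $g(v)$ be the first point of $C$ in the list which satisfies \eqref{eq:near}. This depends only on the restriction of $v$ to the field generated over $k'$ by the points of the fiber. Extending $g$ by a constant outside $A$, we get $g\in C(J)$. Each coordinate of $\chi_A(g)$ is within $\delta$ of the corresponding coordinate of
$$\chi_A(c_1,\dots,c_m)\cdot\chi_A(a)^{\bn_Q}.$$

As the $c_i$ do not depend on $\delta$, it remains to see that $\chi_A(D)$ is dense in $\bbT$. Its closure is a nonempty closed subsemigroup of $\bbT$, and hence a subgroup. Any $b\in F^\times$ is the quotient of the two elements $bc$ and $c$ of $D$, where $c\in k'^\times$ is sufficiently small at the place defining $A$. So the closure contains $\chi_A(F^\times)$, which is dense because $A$ is active.
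\end{proof}

\begin{prop}\label{prop:ray}
If there are arbitrarily large families of pairwise disjoint active cells, then $\chi$ is generic. Hence every $\tau_{k,w}$-continuous character is either local or generic.
\end{prop}
\begin{proof}
Let $C$ be a smooth large curve, and take $Q_1,\dots,Q_m$ as in Lemma~\ref{lem:span}. Choose $k'$ so large that $C$, $X$, the $Q_j$, and uniformizers at the $Q_j$ are defined over $k'$, and that there are distinct active $k'$-cells $A_1,\dots,A_m$. Fix $P_0\in C$. Given $g_1,\dots,g_m\in C(J)$, let $g\in C(J)$ agree with $g_j$ on $A_j$ and with $P_0$ elsewhere. Then
$$\chi(g)=\kappa\prod_{j}\chi_{A_j}(g_j),$$
where $\kappa\in\bbT^m$ does not depend on the $g_j$. By Lemmas~\ref{lem:circle} and~\ref{lem:span}, these values are dense in $\bbT^m$. By Proposition~\ref{prop:approx} and continuity, they lie in the closure of $\chi(C)$. The last statement now follows from Lemma~\ref{lem:finite}.
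\end{proof}

\section{Norm kernels and Hilbert irreducibility}\label{sec:norm}

\noindent Fact~\ref{fact:MB} is special to global fields. For norm kernels over an arbitrary Hilbertian field, the two steps are:
\begin{enumerate}
\item finding points on a curve which are close to a given point and have prescribed norms;
\item deducing genericity from the density of balls.
\end{enumerate}
In this section $F$ is algebraic over a Hilbertian subfield $k$, and $W$ is the $\qq$-vector space $k^\times\otimes_\zz\qq$. The \textbf{normalized norm} $N:F^\times\to W$ is given by
$$N(a)=N_{L/k}(a)\otimes [L:k]^{-1},$$
where $L$ is any finite extension of $k$ containing $a$. It is a surjective homomorphism, and $\ker N$ is the norm kernel attached to $k$. We fix nontrivial absolute values $v_1,\dots,v_r$ on $F$, with $r\ge0$. Up to the end of the proof of Proposition~\ref{prop:norm}, all balls are given by these absolute values.

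\subsection{Points with prescribed norms}
For the first fact below see \cite[Chapters 12 and 13]{FJ}; its last sentence is the geometric form of the definition. The second is Weil reciprocity \cite[Chapter III]{Serre}.

\begin{fact}\label{fact:hilbert}
The field $\qq$ is Hilbertian, and so is $K(t)$ for every field $K$. Finite extensions of Hilbertian fields are Hilbertian. If $K$ is Hilbertian and $\varphi_0,\dots,\varphi_r$ are finite separable $K$-morphisms from a smooth projective geometrically irreducible curve to $\mathbb P^1$, then for infinitely many $y\in K$, each fiber $\varphi_i^{-1}(y)$ consists of $\deg\varphi_i$ distinct points which are conjugate over $K$.
\end{fact}

\begin{fact}\label{fact:weil}
If $f$ and $h$ are nonzero rational functions on a smooth projective curve over $F$ whose divisors have disjoint supports, then $f(\dv h)=h(\dv f)$. Here $f(\sum n_PP)=\prod f(P)^{n_P}$.
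\end{fact}

\noindent We need small elements of Hilbert sets. This is a known approximation property (compare \cite{Geyer}), and we include a proof.

\begin{lem}\label{lem:small}
Let $k'\subseteq F$ be a finite extension of $k$, let $\varphi:X\to\mathbb P^1$ be finite, separable, and defined over $k'$, and let $\eta>0$. There is $s\in k'^\times$ such that $|s|_{v_j}<\eta$ for all $j$ and $\varphi^{-1}(s)$ consists of $\deg\varphi$ distinct points conjugate over $k'$.
\end{lem}
\begin{proof}
Choose distinct $a_0,\dots,a_r\in k'$, and $\kappa>0$ such that their mutual distances for each $v_j$ are at least $2\kappa$. The $v_j$ are nontrivial on $k'$, so there is $b\in k'^\times$ with $|b|_{v_j}<\eta\kappa$ for all $j$. Apply Fact~\ref{fact:hilbert} to the maps $a_i+b/\varphi$ to get $y\in k'$ different from every $a_i$. For each $j$, at most one $i$ has $|y-a_i|_{v_j}<\kappa$. So some $i$ has $|y-a_i|_{v_j}\ge\kappa$ for all $j$. Take $s=b/(y-a_i)$.
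\end{proof}

\begin{prop}\label{prop:prescribe}
Let $C$ be a smooth curve, $P_0\in C$, and $B$ a ball. There is a ball $B'\subseteq B$ such that, for every family $(c_Q)_{Q\in Z}$ in $B'$, some $P\in C$ satisfies
$$P/P_0\in B^m\qquad\text{and}\qquad N(P)=N\Big(P_0\prod_{Q\in Z}c_Q^{\bn_Q}\Big).$$
\end{prop}
\begin{proof}
Let $\varepsilon$ be the radius of $B$, and let $\mathcal O$ be the ring of regular functions on the affine curve $X\setminus\{P_0\}$. By the Chinese remainder theorem, choose $h\in\mathcal O$ with a simple zero at each point of $Z$, and let $Z'\supseteq Z$ be its set of zeros. For $Q\in Z$, choose $\pi_Q\in\mathcal O$ which is $1$ at $Q$ and $0$ on $Z'\setminus\{Q\}$. Choose $d\ge1$, nonzero in $F$, such that the order $n$ of the pole of $g=h^d$ at $P_0$ exceeds that of every $\pi_Q$. Let $\mathcal E$ consist of $g$ and the $\pi_Q$.

We first find $M>0$ such that, for $P\in C$, $\xi\in\mathcal E$, and each $j$,
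\begin{equation}\label{eq:pole}
|\xi(P)|_{v_j}>M\quad\text{implies}\quad |x_i(P)/x_i(P_0)-1|_{v_j}<\varepsilon\text{ for all }i.
\end{equation}
For constant $\xi$ this is vacuous when $M$ is large. Otherwise $P_0$ is the only zero of $y=1/\xi$, so the local ring of $X$ at $P_0$ is finite and free over $F[y]_{(y)}$. The function $x_i/x_i(P_0)-1$ is nilpotent modulo $y$ in this ring. So the nonleading coefficients of its characteristic polynomial are rational functions of $y$ vanishing at $0$. These are small at $P$ when $\xi(P)$ is large, and the roots of a monic polynomial with small nonleading coefficients are small. This gives \eqref{eq:pole}.

Set $\eta=1/(M(|Z|+1))$. Choose $B'\subseteq B$ such that $|c^n-1|_{v_j}<\eta$ for all $c\in B'$ and all $j$. Given $(c_Q)$ in $B'$, set
$$f=1+\sum_{Q\in Z}(c_Q^n-1)\pi_Q\qquad\text{and}\qquad\varphi=f/g.$$
Then $f(Q)=c_Q^n$ for $Q\in Z$, and $f=1$ on $Z'\setminus Z$. Also $\varphi(P_0)=0$. Thus the polar divisor of $\varphi$ is the divisor of zeros of $g$, and $\deg\varphi=n$. The map $\varphi$ is separable, as it has a pole of order $d$ at each point of $Z$.

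Let $k'$ be a finite extension of $k$ over which all these data, including the $c_Q$, are defined. Take $s$ as in Lemma~\ref{lem:small}, and let $P\in\varphi^{-1}(s)$. Then $P\in C\setminus\{P_0\}$, and
$$1=s\,g(P)-\sum_{Q\in Z}(c_Q^n-1)\pi_Q(P).$$
By the choice of $\eta$, for each $j$ some $\xi\in\mathcal E$ has $|\xi(P)|_{v_j}>M$. So $P/P_0\in B^m$ by \eqref{eq:pole}.

The divisor of $f-sg=g\,(\varphi-s)$ is the sum of the $n$ conjugates of $P$ over $k'$, minus $nP_0$. Its value at $Q\in Z$ is $c_Q^n$, and $\dv x_i$ is supported on $Z$. Fact~\ref{fact:weil} therefore gives
$$N_{k'(P)/k'}\big(x_i(P)\big)=\Big(x_i(P_0)\prod_{Q\in Z}c_Q^{\ord_Qx_i}\Big)^n.$$
As $[k'(P):k']=n$, the formula for $N(P)$ follows from the transitivity of norms.
\end{proof}

\noindent When $r=0$, we have $B'=F^\times$. Together with Lemma~\ref{lem:span} and the surjectivity of $N$, this gives:

\begin{cor}\label{cor:onto}
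If $C$ is a large curve, then $N(C)=W^m$.
\end{cor}

\subsection{Density of balls implies genericity}
As $B$ ranges over the balls, the sets $B\cap\ker N$ form a neighborhood basis at $1$ for a group topology on $F^\times$. We call it the \textbf{norm topology} given by $k$ and $v_1,\dots,v_r$.

\begin{prop}\label{prop:norm}
Suppose $\chi$ is continuous for this topology and $\chi(B)$ is dense in $\bbT$ for every ball $B$. Then $\chi$ is generic.
\end{prop}
\begin{proof}
Let $C$ be a smooth large curve, $P_0\in C$, and $\delta>0$. Choose a ball $B_0$ with $|\chi-1|<\delta$ on $B_0\cap\ker N$. Choose a ball $B$ such that every product of at most $1+\sum_{Q,i}|\ord_Qx_i|$ elements of $B\cup B^{-1}$ lies in $B_0$. Obtain $B'$ from Proposition~\ref{prop:prescribe}.

For $(c_Q)$ in $B'$ and the resulting point $P$, the coordinates of $P\big/\big(P_0\prod_Qc_Q^{\bn_Q}\big)$ lie in $B_0\cap\ker N$. So $\chi(P)$ is coordinatewise within $\delta$ of
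$$\chi(P_0)\prod_{Q\in Z}\chi(c_Q)^{\bn_Q}.$$
Since $\chi(B')$ is dense in $\bbT$, these points are dense in $\bbT^m$ by Lemma~\ref{lem:span}. As $\delta$ was arbitrary, $\chi(C)$ is dense.
\end{proof}

\begin{cor}\label{cor:localnorm}
If $\lambda$ is a local character and $\psi:W\to\bbT$ is a nontrivial homomorphism, then $\lambda\cdot(\psi\circ N)$ is generic.
\end{cor}
\begin{proof}
Set $\nu=\psi\circ N$. Proposition~\ref{prop:norm} with $r=0$ shows that $\nu$ is generic. By Lemma~\ref{lem:power} and Proposition~\ref{prop:local}, no positive power of $\nu$ is local, and so the same holds for $\lambda\nu$. By Lemma~\ref{lem:cont}, every ball has dense image under $\lambda\nu$. Now apply Proposition~\ref{prop:norm} with absolute values for which $\lambda$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\triangleleft=\triangleleft_\chi$. The forward implication follows from Lemma~\ref{lem:translate} and Proposition~\ref{prop:local}.

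Conversely, suppose that every ball is dense. By Fact~\ref{fact:tran}(iv), we may assume that $F$ is not algebraic over a finite field. As $\triangleleft$ is arithmetic, some neighborhood of $1$ has nondense image under $\chi$, either in a norm topology or, by Lemma~\ref{lem:ray}, in a topology $\tau_{k',w'}$. By Lemma~\ref{lem:cont}, some $\chi^e$ with $e\ge1$ is continuous for that topology. Every ball has dense image under $\chi^e$, and in particular $\chi^e$ is not local. So $\chi^e$ is generic by Proposition~\ref{prop:norm} or Proposition~\ref{prop:ray}. Lemmas~\ref{lem:power} and~\ref{lem:translate} finish the proof.
\end{proof}

\section{Twisted models and explicit models}\label{sec:models}

\noindent It remains to produce models. We do so in two ways:
\begin{enumerate}
\item by twisting an arbitrary character with the norm;
\item by applying the preceding sections to explicit characters of $\Qa^\times$.
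\end{enumerate}

\subsection{Twists of an arbitrary character}
We keep $k$, $W$, and $N$ as in Section~\ref{sec:norm}. We have no control over the values of an arbitrary character on a curve. However, Corollary~\ref{cor:onto} lets us spread out the values of its twists at a single point.

\begin{prop}\label{prop:glasner}
For each nonempty open $O\subseteq\bbT^m$ there is a constant $M_O$ with the following property. For every character $\chi$ and every large curve $C\subseteq(F^\times)^m$, there are at most $M_O$ homomorphisms $\psi:W\to\bbT$ such that the image of $C$ under $\chi\cdot(\psi\circ N)$ misses $O$. Hence $\chi\cdot(\psi\circ N)$ is generic for all but at most $|F|$ many $\psi$.
\end{prop}
\begin{proof}
Take a continuous real function supported in $O$ with mean $3$. Approximate it within $1$ by a real trigonometric polynomial, subtract $1$, and divide by the mean. We obtain a real trigonometric polynomial
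$$\Phi(\theta)=1+\sum_{l\ne0}\gamma_l\theta^l$$
which is at most $0$ outside $O$. Set $M_O=(\sum_{l\neq 0}|\gamma_l|)^2$.

Suppose $\psi_1,\dots,\psi_n$ are distinct and each of the corresponding images misses $O$. For $P\in C$, we have $\sum_j\Phi\big(\chi(P)\psi_j(N(P))\big)\le0$. By Corollary~\ref{cor:onto}, it follows that
\begin{equation}\label{eq:moment}
n\le\sum_{l\ne0}|\gamma_l|\,\Big|\sum_{j=1}^n\psi_j(y)^l\Big|\qquad\text{for all }y\in W^m.
\end{equation}
Let $G$ be the closure of $\{(\psi_1(y),\dots,\psi_n(y)):y\in W^m\}$ in $(\bbT^m)^n$. It is a compact group, and \eqref{eq:moment} extends to $G$ by continuity. For $l\ne0$, the map $y\mapsto\sum_il_iy_i$ sends $W^m$ onto $W$. So the $n$ functions $\psi_j(y)^l$ extend to distinct continuous homomorphisms $G\to\bbT$, and their sum has $L^2$-norm $\sqrt n$ for the Haar probability measure. Integrating \eqref{eq:moment} gives $n\le\sqrt n\sum_{l\neq 0}|\gamma_l|$, that is, $n\le M_O$.

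For the last statement, note that there are $|F|$ curves and that each $\bbT^m$ has a countable basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
If $k$ is finite, this is Fact~\ref{fact:tran}(iv). Otherwise, define $\psi_t:W\to\bbT$ by $\psi_t(b\otimes q)=|b|^{\ii qt}$, so that $\chi^{(t)}=\chi\cdot(\psi_t\circ N)$. As $|\cdot|$ is nontrivial, the $\psi_t$ are distinct. By Proposition~\ref{prop:glasner}, $\chi^{(t)}$ is generic for all but countably many $t$. For each $a\ne1$, the equation $\chi(a)\|a\|^{\ii t}=1$ has at most countably many solutions $t$, and none if $\|a\|=1$. So $\chi^{(t)}$ is also injective for all but countably many $t$, and Lemma~\ref{lem:translate} applies.
\end{proof}

\subsection{Models on the algebraic numbers}
Injectivity will come from a special case of the Gelfond--Schneider theorem \cite[Chapter 2]{Baker}.

\begin{fact}\label{fact:GS}
If $\beta\ne1$ is a positive real algebraic number, then $\beta^{\ii}=e^{\ii\log\beta}$ is transcendental.
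\end{fact}

\noindent According to \cite{Tran}, decidability questions for $\ACFO$ were treated in the first version of that paper. We only need the following observation.

\begin{lem}\label{lem:rec}
The theory $\ACFO$ is recursively axiomatizable.
\end{lem}
\begin{proof}
For polynomials $H,G_0,\dots,G_m\in F[y_1,y_2]$ with $H$ irreducible, let
$$E=\{(G_1(y)/G_0(y),\dots,G_m(y)/G_0(y)) : H(y)=0,\ G_0(y)\cdots G_m(y)\ne0\}.$$
This set is empty, a point, or a curve. Every curve is birational to a plane curve, and so has a cofinite subset of this form. For each $m$ and $d$ we can effectively write a sentence which says: for all such polynomials of degree at most $d$, if the product of $2m$ copies of $E$ is $(F^\times)^m$, then $E$ meets every product of nonempty open intervals. By Fact~\ref{fact:tran}(i) and (iii), these sentences axiomatize $\ACFO$ over $\ACFO^-$ and the axioms of $\GMO$ for the multiplicative group.
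\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We have $\chi_j(a)=(a/|a|)\,(|a|\rho_j(a))^{\ii}$, where $\rho_0(a)=1$, $\rho_1(a)=\|a\|$, and $\rho_2(a)=\prod_p|a|_p^{-1}$. Let $\Gamma\subseteq\rr_{>0}$ be the group of rational powers of positive rationals. Each $\rho_j$ is a homomorphism $\Qa^\times\to\Gamma$. Moreover, $\rho_1$ and $\rho_2$ fix the positive rationals, and hence fix $\Gamma$ pointwise.

Suppose $\chi_j(a)=1$. Then $(|a|\rho_j(a))^{\ii}=|a|/a$ is algebraic. By Fact~\ref{fact:GS}, $|a|\rho_j(a)=1$, and so $a=|a|=\rho_j(a)^{-1}\in\Gamma$. For $j=0$ this says $a=1$. For $j=1,2$ it gives $a=a^{-1}$ with $a>0$, so again $a=1$. Thus the three characters are injective.

The character $\chi_0$ is continuous for the complex absolute value $v_\infty$. So it is local, and it is not generic by Proposition~\ref{prop:local}. The character $\chi_1$ is generic by Corollary~\ref{cor:localnorm}.

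For $\chi_2$, use the notation of Section~\ref{sec:ray} with $k=\qq(\sqrt2)$ and with $w$ the real place not induced by $v_\infty$. With the usual normalizations, $Y$ contains $v_\infty$ and all the absolute values $v_p=|\cdot|_p$. The formula
$$g\mapsto\chi_0(g(v_\infty))\prod_p|g(v_p)|_p^{-\ii}$$
defines a continuous homomorphism $J\to\bbT$ extending $\chi_2$. The $k$-cells containing the various $v_p$ are active and pairwise disjoint. So $\chi_2$ is generic by Proposition~\ref{prop:ray}. Lemma~\ref{lem:translate} now gives the statements about $\ACFO$.

Finally, $\Qa\subseteq\cc$ has a computable presentation in which minimal polynomials and complex approximations can be computed. So $\chi_1(a)$ can be computed to any precision. For distinct nonzero $a,b,c$, the three values of $\chi_1$ are distinct, and a finite precision determines their circular order. Hence the quantifier-free diagram of $(\Qa,\triangleleft_{\chi_1})$ is computable. As $\ACFO$ is model complete, this diagram together with $\ACFO$ axiomatizes the elementary diagram. The latter is then complete and, by Lemma~\ref{lem:rec}, recursively axiomatized. So it is decidable.
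\end{proof}

\begin{rem}\label{rem:sharp}
The fields $\Fp$ are the only ones on which every multiplicative circular order gives a model of $\ACFO$. Indeed, any other $F$ has a nontrivial valuation $v$. Write $F^\times=\mu\times V$, where $\mu$ is the group of roots of unity, and make $V$ an ordered group so that $v$ is nondecreasing on it. Embed $\mu$ in $\bbT$, and order $\mu\times V$ lexicographically with $V$ infinitesimal. If $c\in V$ and $v(c)>0$, then the interval from $c$ to $c^2$ is nonempty and consists of elements of positive valuation. No point of the large curve $x_1+x_2=1$ has both coordinates in this interval.
\end{rem}

\begin{rem}
The forward implication of Theorem~\ref{thm:main} holds for all archimedean orders, with the same proof. We do not know whether the backward implication does, even on $\Qa$. For archimedean orders which are not arithmetic, our positive results are limited to Theorem~\ref{thm:twist} and Proposition~\ref{prop:glasner}.
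\end{rem}

\end{document}
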